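\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Exponential localization without orthogonality]{Algebraic localization implies exponential localization without orthogonality: the sharp range of exponents}
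\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Stubbs proved that a non-periodic insulator in the plane has an exponentially localized orthonormal Wannier basis as soon as it has an orthonormal one with bounded moments of some order greater than five. We remove the assumption of orthonormality and determine, in every dimension $d\ge2$, exactly how much decay is then needed. Suppose that the occupied space is spanned by functions with bounded moments of order $2s$, and that these have a biorthogonal family with bounded moments of order $2t$. We prove that this forces the existence of an exponentially localized orthonormal basis if $s>d/2$, $t\ge d/2-1$ and $s+t\ge d$, and we give a counterexample for every other pair $(s,t)$. In particular, in the plane any complete, uniformly minimal family with bounded fourth moments is enough, and no lower moment is.
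\end{abstract}

\maketitle

\section{Introduction}

Wannier functions describe the occupied states of an insulator by localized orbitals. Their decay obeys a \emph{localization dichotomy}. For periodic insulators in two and three dimensions, an orthonormal Wannier basis with finite second moment can be replaced by one which decays exponentially \cite{MPPT}. Without periodicity, Lu and Stubbs \cite{LS1} proved in two dimensions that
\begin{align*}
&\text{there is an orthonormal basis with }\sup_\alpha\int|x-\mu_\alpha|^{5+\epsilon}|\phi_\alpha(x)|^2\dd x<\infty\\
&\qquad\Longleftrightarrow\ \text{there is an exponentially localized orthonormal basis.}
\end{align*}

Orthonormality is a serious restriction here. Projected atomic orbitals and coherent states are not orthogonal, and for a non-Hermitian Hamiltonian the spectral projector itself is not orthogonal. On the other hand, the assumption cannot simply be deleted. The lowest Landau level has no exponentially localized orthonormal basis, yet it is spanned by a family of Gaussians none of which is redundant \cite{Per}.

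In this paper we measure the independence of a family by the decay of a biorthogonal family, and we find all pairs of decay exponents for which the equivalence survives. In the plane, one consequence is that
\begin{align*}
&\text{there is a complete, uniformly minimal family with }\sup_\alpha\int(1+|x-\mu_\alpha|^{4})|\phi_\alpha(x)|^2\dd x<\infty\\
&\qquad\Longleftrightarrow\ \text{there is an exponentially localized orthonormal basis.}
\end{align*}

\subsection{Technical Statement of Results}
A \emph{projector} is a bounded operator $P$ on $L^2(\R^d)$ with $P^2=P$. It is \emph{orthogonal} if also $P^*=P$. We write $\la x\ra=(1+|x|^2)^{1/2}$.

\begin{definition}
A projector $P$ has an \emph{exponentially localized kernel} if it is an integral operator with $|P(x,x')|\le Ce^{-\gamma|x-x'|}$ almost everywhere, for some $C,\gamma>0$.
\end{definition}

\begin{definition}[$(s,t)$-localized Wannier system]\label{def:system}
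Let $s,t\ge0$. A family $\{\phi_\alpha\}_{\alpha\in\cI}\subseteq\range(P)$ is an \emph{$(s,t)$-localized Wannier system} for $P$, with \emph{center points} $\mu_\alpha\in\R^d$ and \emph{dual functions} $\theta_\alpha\in L^2(\R^d)$, if:
\begin{enumerate}
\item it is complete, that is, its linear span is dense in $\range(P)$;
\item $\la\theta_\alpha,\phi_\beta\ra=\delta_{\alpha\beta}$ for all $\alpha,\beta$;
\item $\sup_\alpha\int\la x-\mu_\alpha\ra^{2s}|\phi_\alpha(x)|^2\dd x<\infty$;
\item $\sup_\alpha\int\la x-\mu_\alpha\ra^{2t}|\theta_\alpha(x)|^2\dd x<\infty$.
\end{enumerate}
\end{definition}

No frame bound, convergence of expansions, or separation of the center points is assumed. The $s$-localized generalized Wannier bases of \cite{LS1} are the special case $\theta_\alpha=\phi_\alpha$, $t=s$.

\begin{definition}[Exponentially localized generalized Wannier basis]
This is an orthonormal basis $\{\psi_\alpha\}$ of $\range(P)$ such that $\sup_\alpha\int e^{2\gamma|x-\mu_\alpha|}|\psi_\alpha(x)|^2\dd x<\infty$ for some $\gamma>0$ and some center points $\mu_\alpha$.
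\end{definition}

We call the pair $(s,t)$ \emph{admissible} in dimension $d$ if
\begin{equation}\label{eq:adm}
s>\frac d2,\qquad t\ge\frac d2-1,\qquad s+t\ge d.
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge2$, let $(s,t)$ be admissible, and let $P$ be a projector on $L^2(\R^d)$, not necessarily orthogonal, with an exponentially localized kernel. The following are equivalent:
\begin{enumerate}
\item $P$ has an exponentially localized generalized Wannier basis.
\item $P$ has an $(s,t)$-localized Wannier system.
\end{enumerate}
Moreover, every system as in (2) is a Riesz basis of $\range(P)$, and the basis in (1) can be chosen with the same index set and center points.
\end{theorem}

No pair of exponents can be added to this range, in any dimension.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d\ge2$ and suppose that $(s,t)\in[0,\infty)^2$ is not admissible. Then there is an orthogonal projector on $L^2(\R^d)$ with an exponentially localized kernel which has an $(s,t)$-localized Wannier system but no exponentially localized generalized Wannier basis.
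\end{theorem}

When $t=0$, dual functions satisfying (2) and (4) of Definition~\ref{def:system} exist exactly when the family is \emph{uniformly minimal}, meaning that
\[
\inf_\alpha\ \dist\big(\phi_\alpha,\spn\{\phi_\beta:\beta\ne\alpha\}\big)>0.
\]
This holds, for example, for every normalized Schauder basis. The two theorems therefore give the following.

\begin{corollary}
In dimension two, a complete and uniformly minimal family satisfying (3) of Definition~\ref{def:system} guarantees an exponentially localized generalized Wannier basis if and only if $s\ge2$. In dimension $d\ge3$ no value of $s$ does.
\end{corollary}

In the plane, even the uniform bound on the dual functions can be relaxed. Say that the center points have \emph{bounded density} if $\sup_x\#\{\alpha:|\mu_\alpha-x|\le1\}<\infty$.

\begin{theorem}\label{thm:log}
Let $d=2$, let $(s,t)\ne(2,0)$ be admissible, and let $P$ be an orthogonal projector with an exponentially localized kernel. Suppose that (1)--(3) of Definition~\ref{def:system} hold with center points of bounded density. In place of (4), suppose that the integrals there are finite and that
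\[
\int\la x-\mu_\alpha\ra^{2t}|\theta_\alpha(x)|^2\dd x=o(\log|\mu_\alpha|)\qquad\text{as }|\mu_\alpha|\to\infty.
\]
Then $P$ has an exponentially localized generalized Wannier basis. For $t=0$ and every $s>2$, this is false with $O$ in place of $o$.
\end{theorem}

\subsection{Connection with Previous Work and Discussion}
The non-periodic dichotomy was conjectured in \cite{MMMP,MMP}, and the results on it concern orthonormal bases. The theorem of \cite{LS1} is the orthonormal case of Theorem~\ref{thm:main} with $d=2$ and $s>5/2$. In the plane, an $s$-localized orthonormal basis forces the Chern marker to vanish if $s>5$ \cite{MMP}, and in fact if $s>1$ \cite{LS2}. Following Ludewig and Thiang \cite{LT}, Rossi and Panati \cite{RP} showed that $s>d/2$ forces triviality in the $K$-theory of the Roe algebra. Recently Bols \cite{Bols} showed on $\Z^d$ that an orthonormal basis decaying faster than every power can be improved to an exponentially localized one. He also proved the following theorem. Here and below $u(x)=(x_1+ix_2)/|x|$ and $u(0)=1$.

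\begin{theorem}[Bols \cite{Bols}]\label{thm:bols}
Let $P$ be an orthogonal projector on $\ell^2(\Z^2)\otimes\C^N$ whose matrix entries decay exponentially away from the diagonal, and let $\tilde u(n)=u(n+(\frac12,\frac12))$. Then $\range(P)$ has a uniformly exponentially localized orthonormal basis if and only if $P\tilde uP$ has Fredholm index zero on $\range(P)$.
\end{theorem}

Up to sign, this Fredholm index is the index of a pair of projections used in \cite{Bols} (see \cite{ASS}), and for periodic $P$ it is the Chern number of the Bloch bundle \cite{BES}.

For orthonormal bases Theorem~\ref{thm:main} gives the threshold $s>d/2$, which matches \cite{LS2,RP}. That case needs only the argument of Sections~\ref{sec:riesz} and~\ref{sec:centers}, which combines a truncation as in \cite{RP} with L\"owdin's orthogonalization \cite{Low}, also used in \cite{Bols}. The main new points are that localization alone forces a biorthogonal system to be a Riesz basis, that this remains true on the critical lines $s+t=d$ and $t=d/2-1$, and that \eqref{eq:adm} is exact. Theorem~\ref{thm:bols} is not used in the proof of Theorem~\ref{thm:main}.

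The closest precedents for the non-orthogonal statement come from time-frequency analysis. Daubechies and Janssen \cite{DJ} found the fourth moment threshold for complete and minimal Gabor systems on a lattice; see also \cite{NO,Nor}. These works use the Zak or Fourier transform and compare the smoothness of a function near a zero with the size of its reciprocal. We borrow that mechanism, and Section~\ref{sec:lower} shows how to apply it with no translation symmetry. For reproducing kernels in Fock space, Schuster and Seip \cite{SS} proved by complex analysis that uniform minimality implies the Riesz property. Non-orthogonal families in periodic Chern bands are studied in \cite{LDLK,Oku}.

The systems constructed for Theorem~\ref{thm:sharp} are not orthonormal. We therefore make no claim about the orthonormal endpoint $s=1$ of the conjecture in \cite{MMMP,MMP}.

\section{Notation and Conventions}\label{sec:notation}
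We write $\|\cdot\|$ for Hilbert space norms and operator norms. Inner products are linear in the second argument. The positive constants $C,\kappa,\gamma$ may change from line to line. Given center points, we set
\[
\|g\|_{\sigma,\alpha}:=\|\la x-\mu_\alpha\ra^\sigma g\|.
\]
The standard basis of $\ell^2(\cI)$ is $\{e_\alpha\}$, and $f(\mu)$ is the diagonal operator with entries $f(\mu_\alpha)$. The \emph{synthesis operator} of $\{\phi_\alpha\}$ is defined on finitely supported sequences by
\[
Vc:=\sum_\alpha c_\alpha\phi_\alpha.
\]
A complete family is a \emph{Riesz basis} if $\kappa\|c\|\le\|Vc\|\le C\|c\|$ for all such $c$.

For $n\in\Z^d$, let $\chi_n$ be the indicator function of $n+[0,1)^d$. It acts on $L^2(\R^d)$ by multiplication and on $\ell^2(\cI)$ as $\chi_n(\mu)$. A bounded operator $A$ between spaces of these two kinds is \emph{local} if
\[
\|\chi_nA\chi_m\|\le Ce^{-\gamma|n-m|}\qquad(n,m\in\Z^d).
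\]
Sums, products and adjoints of local operators are local, and so is a projector with an exponentially localized kernel. By Schur's test, $\|A\|$ is at most the supremum of the row and column sums of the matrix $(\|\chi_nA\chi_m\|)$. In particular, if $A$ is local and $\rho=\sum_n\min(|n-n_0|,R)\chi_n$, then
\begin{equation}\label{eq:tilt}
\|e^{\gamma\rho}Ae^{-\gamma\rho}-A\|\le C\gamma\qquad(0\le\gamma\le\gamma_0),
\end{equation}
with $C$ and $\gamma_0>0$ independent of $n_0$ and $R$.

\section{Riesz Bases and Exponential Localization}\label{sec:riesz}
We first reduce Theorem~\ref{thm:main} to a lower bound on the synthesis operator. The upper bound is elementary.

\begin{lemma}\label{lem:bessel}
Suppose that the center points have bounded density and $\sigma>d/2$. For any functions $g_\alpha$ and any finitely supported $c$,
\[
\Big\|\sum_\alpha c_\alpha g_\alpha\Big\|^2\le C\sum_\alpha|c_\alpha|^2\|g_\alpha\|_{\sigma,\alpha}^2.
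\]
\end{lemma}
\begin{proof}
Bounded density gives $\sum_\alpha\la x-\mu_\alpha\ra^{-2\sigma}\le C$ for all $x$. By the Cauchy--Schwarz inequality, $|\sum c_\alpha g_\alpha(x)|^2\le C\sum|c_\alpha|^2\la x-\mu_\alpha\ra^{2\sigma}|g_\alpha(x)|^2$. Now integrate in $x$.
\end{proof}

\begin{proposition}\label{prop:lowdin}
Let $P$ be a projector with an exponentially localized kernel. Suppose that $\{\phi_\alpha\}$ is a Riesz basis of $\range(P)$, that its center points have bounded density, and that $\sup_\alpha\|\phi_\alpha\|_{s,\alpha}<\infty$ for some $s>d/2$. Then $P$ has an exponentially localized generalized Wannier basis with the same index set and center points.
\end{proposition}
\begin{proof}
The operator $V$ extends to an isomorphism from $\ell^2(\cI)$ onto $\range(P)$. Let $V_R$ be the synthesis operator of the functions $1_{\{|x-\mu_\alpha|\le R\}}\phi_\alpha$. Lemma~\ref{lem:bessel} with $d/2<\sigma<s$ gives $\|V-V_R\|\le CR^{\sigma-s}$. The operator $T=PV_R$ is local, takes values in $\range(P)$, and satisfies
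\[
\|T-V\|=\|P(V_R-V)\|\le CR^{\sigma-s}.
\]
For large $R$ it is therefore also an isomorphism onto $\range(P)$. Hence $J=T(T^*T)^{-1/2}$ is a unitary map from $\ell^2(\cI)$ onto $\range(P)$, and it is local by Lemma~\ref{lem:ct}. The functions $\psi_\alpha=Je_\alpha$ form an orthonormal basis with $\|\chi_n\psi_\alpha\|\le Ce^{-\gamma|n-\mu_\alpha|}$, as required.
\end{proof}

\subsection{Paper Organization}
Section~\ref{sec:centers} shows that bounded density is automatic. Section~\ref{sec:lower} proves the lower bound on $V$ and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:sharp} and~\ref{thm:log} are proved in Sections~\ref{sec:sharp} and~\ref{sec:log}. Appendix~\ref{sec:app} contains two estimates on functions of local operators.

\section{On the center points of Wannier systems}\label{sec:centers}
For orthonormal bases, the next lemma is \cite[Lemma 2.1]{LS2}.

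\begin{lemma}\label{lem:density}
Let $P$ be a projector with an exponentially localized kernel. If $s>0$ and $t\ge0$, the center points of any $(s,t)$-localized Wannier system for $P$ have bounded density.
\end{lemma}
\begin{proof}
Let $M$ bound all the norms $\|\phi_\alpha\|_{s,\alpha}$ and $\|\theta_\alpha\|$. For $\alpha\ne\beta$ we have $\la\theta_\alpha,\phi_\alpha-\phi_\beta\ra=1$, so $\|\phi_\alpha-\phi_\beta\|\ge1/M$.

Fix $y\in\R^d$, and let $\chi$ be the indicator function of the ball of radius $R+1$ about $y$. If $|\mu_\alpha-y|\le1$, then
\[
\|\phi_\alpha-P\chi\phi_\alpha\|=\|P(1-\chi)\phi_\alpha\|\le\|P\|MR^{-s}\le\frac1{8M},
\]
for a suitable $R$ independent of $y$. The Hilbert--Schmidt norm of $P\chi$ is bounded independently of $y$. Truncating its singular value decomposition gives an operator $K$ with $\|K\|\le\|P\|$ and $\|P\chi-K\|\le1/(8M^2)$, whose rank is bounded independently of $y$. The vectors $K\phi_\alpha$ with $|\mu_\alpha-y|\le1$ are at mutual distance at least $1/(2M)$, and they lie in the ball of radius $\|P\|M$ in $\range(K)$. Comparing volumes bounds their number independently of $y$.
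\end{proof}

\section{The synthesis operator is bounded below}\label{sec:lower}
The following estimate is the core of the paper. It involves no projector and no completeness assumption.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and let $(s,t)$ be admissible. Suppose that the center points have bounded density, that $\la\theta_\alpha,\phi_\beta\ra=\delta_{\alpha\beta}$, that $\sup_\alpha\|\phi_\alpha\|_{s,\alpha}<\infty$, and that each $\|\theta_\alpha\|_{t,\alpha}$ is finite. For a finitely supported unit vector $c$, put $\Theta(c)=\sum_\alpha|c_\alpha|^2\|\theta_\alpha\|_{t,\alpha}^2$. Then, with $C$ independent of $c$,
\[
\|Vc\|\ge
\begin{cases}
\exp(-C\Theta(c))&\text{if }(s,t)\ne(\frac d2+1,\frac d2-1),\\[.5ex]
\exp(-e^{C\Theta(c)})&\text{if }(s,t)=(\frac d2+1,\frac d2-1).
\end{cases}
\]
\end{proposition}

There is no Bloch transform in this setting. Instead, for a fixed $c$, we introduce a momentum $k\in\R^d$ by modulating each function about its own center:
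\[
v(k):=\sum_\alpha c_\alpha e^{ik\cdot(x-\mu_\alpha)}\phi_\alpha,\qquad
w(k):=\sum_\alpha c_\alpha e^{ik\cdot(x-\mu_\alpha)}\theta_\alpha.
\]
These are continuous functions of $k$ with values in $L^2(\R^d)$. The factor $e^{ik\cdot x}$ cancels in their inner product, so biorthogonality gives
\begin{equation}\label{eq:pair}
v(0)=Vc,\qquad\la w(k),v(k)\ra=1\quad\text{for all }k.
\end{equation}
If $Vc$ is small, then $w$ must be large near $k=0$. We will rule this out by showing that $v$ and $w$ have the Sobolev regularity which Bloch functions would have in a periodic system.

\subsection{Regularity in the momentum}
For a function $f$ of $k$ with values in a Hilbert space, let $\hat f(\xi)=\int e^{-ik\cdot\xi}f(k)\dd k$ and $\|f\|_{H^\sigma}^2=\int\la\xi\ra^{2\sigma}\|\hat f(\xi)\|^2\dd\xi$. Fix a real Schwartz function $\eta$ such that $\eta\ge1$ on the unit ball and $\hat\eta$ is supported in the unit ball. One is obtained by dilating any real, band-limited Schwartz function which equals $2$ at the origin.

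\begin{lemma}\label{lem:sobolev}
Under the assumptions of Proposition~\ref{prop:lower}, $\|\eta v\|_{H^s}\le C$ and $\|\eta w\|_{H^t}^2\le C\Theta(c)$.
\end{lemma}
\begin{proof}
The Fourier transform of $\eta v$ at $\xi$ is the function
\[
x\longmapsto\sum_\alpha c_\alpha\,\hat\eta(\xi-x+\mu_\alpha)\,\phi_\alpha(x).
\]
A term can be nonzero only if $|\mu_\alpha-(x-\xi)|\le1$. For each $(x,\xi)$ the number of such terms is at most $C$, and each of them has $\la\xi\ra\le2\la x-\mu_\alpha\ra$. Hence
\begin{align*}
\|\eta v\|_{H^s}^2&\le C\sum_\alpha|c_\alpha|^2\iint\la x-\mu_\alpha\ra^{2s}|\hat\eta(\xi-x+\mu_\alpha)|^2|\phi_\alpha(x)|^2\dd\xi\dd x\\
&=C\|\hat\eta\|^2\sum_\alpha|c_\alpha|^2\|\phi_\alpha\|_{s,\alpha}^2.
\end{align*}
This calculation uses only $s\ge0$, so it applies equally to $w$ and $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
We choose an exponent $a\in(0,1]$ and a function $\omega$ on $(0,1]$ as follows.
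\begin{itemize}
\item If $s>d/2+1$, let $a=1$ and $\omega(r)=r$.
\item If $(s,t)=(d/2+1,d/2-1)$, let $a=1$ and $\omega(r)=r\sqrt{\log(e/r)}$.
\item Otherwise \eqref{eq:adm} implies $t>d/2-1$. We can then choose $a\in(0,1)$ with $d/2-t\le a\le s-d/2$, and we let $\omega(r)=r^a$.
\end{itemize}
In each case $0\le d/2-a\le t$. Also, splitting the integral at $|\xi|=1/|k|$ gives
\[
\int|e^{ik\cdot\xi}-1|^2\la\xi\ra^{-2s}\dd\xi\le\int\min(|k|^2|\xi|^2,4)\la\xi\ra^{-2s}\dd\xi\le C\omega(|k|)^2\qquad(0<|k|\le1).
\]
Fourier inversion, the Cauchy--Schwarz inequality and Lemma~\ref{lem:sobolev} now show that $\|\eta(k)v(k)-\eta(0)v(0)\|\le C\omega(|k|)$. Put $\epsilon=\|Vc\|$, which is positive by \eqref{eq:pair}. We may assume $\epsilon<1$. For $0<|k|\le1$ we obtain
\begin{equation}\label{eq:wlarge}
\|v(k)\|\le C\big(\epsilon+\omega(|k|)\big),\qquad\text{and so}\qquad\|w(k)\|\ge\frac{\kappa}{\epsilon+\omega(|k|)}.
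\end{equation}

The fractional Hardy inequality \cite{Her} states that
\[
\int_{\R^d}|k|^{-2\sigma}\|f(k)\|^2\dd k\le C\|f\|_{H^\sigma}^2\qquad(0\le\sigma<d/2).
\]
It passes from scalar functions to Hilbert space valued ones by summing over an orthonormal basis. Apply it to $f=\eta w$ with $\sigma=d/2-a$. By \eqref{eq:wlarge} and Lemma~\ref{lem:sobolev}, in polar coordinates,
\begin{equation}\label{eq:key}
\int_0^1\frac{r^{2a}}{(\epsilon+\omega(r))^2}\,\frac{\mathrm{d}r}{r}\le C\Theta(c).
\end{equation}
If $\omega(r)=r^a$, the interval $\epsilon^{1/a}\le r\le1$ contributes at least $\frac1{4a}\log(1/\epsilon)$ to the left side. If $\omega(r)=r\sqrt{\log(e/r)}$, the interval $\epsilon\le r\le1$ contributes at least
\[
\frac14\int_\epsilon^1\frac{\mathrm{d}r}{r\log(e/r)}=\frac14\log\log(e/\epsilon).
\]
Solving \eqref{eq:key} for $\epsilon$ gives the two bounds.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
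An exponentially localized generalized Wannier basis is an $(s,t)$-localized Wannier system which is its own dual, so (1) implies (2). Conversely, take a system as in (2). Its center points have bounded density by Lemma~\ref{lem:density}. Its synthesis operator is bounded by Lemma~\ref{lem:bessel}. It is bounded below by Proposition~\ref{prop:lower}, because $\Theta(c)\le\sup_\alpha\|\theta_\alpha\|_{t,\alpha}^2$. The system is complete, so it is a Riesz basis of $\range(P)$, and Proposition~\ref{prop:lowdin} applies.\qed

\section{The range of exponents is sharp}\label{sec:sharp}
In the plane our counterexamples come from a Chern band. For $d\ge3$ we wrap this band around a sequence of larger and larger tori. We thicken each torus so that the small singular values of the synthesis operator are distributed like those of a $d$-dimensional Dirac operator.

\subsection{Construction of the projectors}
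We use the two-band model of \cite{QWZ}. For $k\in(\R/2\pi\Z)^2$, put
\[
z=\sin k_1+i\sin k_2,\qquad m=1+\cos k_1+\cos k_2,\qquad E=\sqrt{m^2+|z|^2}>0,
\]
\[
p(k)=\frac12+\frac1{2E}\begin{pmatrix}m&\bar z\\z&-m\end{pmatrix},\qquad F(k)=\begin{pmatrix}E+m\\z\end{pmatrix},\qquad r(k)=|F(k)|.
\]
Both $p$ and $F$ are real analytic. The matrix $p$ is an orthogonal projector of rank one, $pF=F$, and $FF^*=r^2p$. The section $F$ vanishes only at $k_*=(\pi,\pi)$, and this zero is nondegenerate. Thus $r(k)$ is comparable to $\dist(k,k_*)$, and the line bundle $\range(p)$ has Chern number $\pm1$.

Let $d\ge3$ and $L\in\{3,9,27,\dots\}$. Identify the cells of the standard cubical complex on $[0,L-1]^{d-2}$ with their barycenters $\zeta$. Let $\cK_+$ and $\cK_-$ be the spaces of cochains of even and odd degree, with the cells as orthonormal bases. Then
\[
\dim\cK_+-\dim\cK_-=(L-(L-1))^{d-2}=1.
\]
Let $A:\cK_+\to\cK_-$ be the restriction of the sum of the coboundary operator and its adjoint. The Hodge Laplacian $\Delta=A^*A\oplus AA^*$ is a sum of $d-2$ one-dimensional Laplacians, one in each coordinate. Each is the direct sum of the Neumann Laplacian on $L$ vertices and the Dirichlet Laplacian on $L-1$ edges. These have cosine and sine eigenvectors, with eigenvalues $4\sin^2(\pi j/2L)$ for $0\le j<L$ and $1\le j<L$ respectively. Consequently $\Delta$ has an orthonormal eigenbasis whose entries are at most $CL^{-(d-2)/2}$ in modulus, and it has at most $C(1+\lambda L)^{d-2}$ eigenvalues in $[0,\lambda^2]$.

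On $(\C^2\otimes\cK_+)\oplus\cK_-\oplus(\C^2\otimes\cK_-)$ consider the projector
\[
\mathsf p(k)=p(k)\oplus1\oplus(1-p(k)).
\]
Its range has Chern number $\pm(\dim\cK_+-\dim\cK_-)=\pm1$. Define a map from $\cK_+\oplus(\C^2\otimes\cK_-)$ to $\range(\mathsf p(k))$, modelled on the graded product of Dirac operators, by
\[
B(k)(c_+,c_-)=\big(Fc_+-A^*pc_-,\ \ Ac_++F^*c_-,\ \ (1-p)c_-\big).
\]
The operators $A$ and $F$ act on different tensor factors and $pF=F$, so the cross terms in $\|B(k)(c_+,c_-)\|^2$ cancel. This gives
\begin{equation}\label{eq:BB}
B(k)^*B(k)=(r^2+A^*A)\oplus\big((r^2+AA^*)p+1-p\big).
\end{equation}
For $k\ne k_*$, the map $B(k)$ is therefore injective. It is onto $\range(\mathsf p(k))$, because both spaces have dimension $\dim\cK_++2\dim\cK_-$.

Let $B_L$ and $P_L$ be the Fourier multipliers on $(\Z/L\Z)^2$ with symbols $B(k)$ and $\mathsf p(k)$. Each coordinate vector of their domains belongs to a \emph{site} $(n,\zeta)$ with $n\in(\Z/L\Z)^2$. To place the sites in $\R^d$, fix a smooth embedding
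\[
\iota:(\R/\Z)^2\times[0,1]^{d-2}\longrightarrow\{x\in\R^d:2\le|x|\le3\}.
\]
For example, take a small thickened torus of revolution in $\R^3$, times a cube if $d>3$. Put the site $(n,\zeta)$ at $L\iota(n/L,\zeta/L)$, and call the set of these points the $L$th \emph{piece}. On each piece, Euclidean distance is comparable to distance in $(\Z/L\Z)^2\times[0,L-1]^{d-2}$, uniformly in $L$. The $L$th piece is at distance at least $L$ from all the others. Set
\[
B=\bigoplus_LB_L:\ell^2(\cI)\to\ell^2(\cO),\qquad P_0=\bigoplus_LP_L,
\]
where $\cI$ and $\cO$ index the coordinate vectors and each index is centered at its site. The operators $B$ and $P_0$ are local, since $p$ and $F$ are analytic and $A$ couples only adjacent cells.

For $d=2$ we take $\cK_+=\C$ and $\cK_-=0$. The sites are the points of $\Z^2$, and $B$ and $P_0$ are the Fourier multipliers on $\Z^2$ with symbols $F$ and $p$. In every dimension, $B$ is injective and its range is dense in $\range(P_0)$. For $d\ge3$ this uses that $L$ is odd, so that every momentum $k\in\frac{2\pi}L\Z^2$ has $\dist(k,k_*)\ge\pi/L$.

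Finally, add one more coordinate vector $h_y$ at each site $y$, and let $P_1=P_0+\sum_y|h_y\ra\la h_y|$. Represent the elements of $\cO$ and the $h_y$ by normalized indicator functions of disjoint balls of a fixed small radius, each within distance one of its site. Then $P_0$ and $P_1$ become orthogonal projectors on $L^2(\R^d)$ with exponentially localized kernels.

\subsection{The obstruction}
\begin{proposition}\label{prop:obs}
Neither $P_0$ nor $P_1$ has an exponentially localized generalized Wannier basis.
\end{proposition}
\begin{proof}
For $d=2$, both are periodic lattice projectors with Chern number $\pm1$, and Theorem~\ref{thm:bols} applies. Let $d\ge3$. We treat $P_0$. The proof for $P_1$ is the same, with an identity summand added to $\mathsf p$.

Suppose that $\{\psi_\alpha\}$ is such a basis. Each center point is within a bounded distance of a site, so we may assume that it is a site. Let $J_L$ be the matrix whose columns are the $\psi_\alpha$ centered in the $L$th piece, restricted to that piece. By Lemma~\ref{lem:density}, it has $O(L^d)$ rows and columns. Hence an entrywise error $O(e^{-\kappa L})$ is an error of the same form in norm. The separation of the pieces gives
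\[
J_L^*J_L=I+O(e^{-\kappa L}),\qquad J_LJ_L^*=P_L+O(e^{-\kappa L}).
\]

Every row and column has a position $n\in(\Z/L\Z)^2$. Let $[n]$ be its integer representative in $(-L/2,L/2)^2$. For a matrix $M$ and $q\in(\R/2\pi\Z)^2$, let $M^q$ be obtained by multiplying each entry with positions $(n,n')$ by $e^{-iq\cdot[n-n']}$. This operation commutes with taking adjoints. We have $[n-n']+[n'-n'']=[n-n'']$ unless one of the two summands has length at least $L/4$. Since the entries of $J_L$ decay exponentially, it follows that, uniformly in $q$,
\[
(J_L^q)^*J_L^q=I+O(e^{-\kappa L}),\qquad J_L^q(J_L^q)^*=P_L^q+O(e^{-\kappa L}).
\]
Let $\Pi(q)$ be the Fourier multiplier on $(\Z/L\Z)^2$ with symbol $k\mapsto\mathsf p(k+q)$. Its convolution kernel is the periodization of $e^{-iq\cdot n}\check{\mathsf p}(n)$, where the Fourier coefficients $\check{\mathsf p}(n)$ decay exponentially, uniformly in $L$. Thus $P_L^q=\Pi(q)+O(e^{-\kappa L})$.

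For large $L$, these estimates show that $\Pi(q)J_L^q$ is a bijection from a fixed vector space onto $\range(\Pi(q))$. It depends continuously on $q$, so the bundle $\range(\Pi)$ over $(\R/2\pi\Z)^2$ is trivial. But this bundle is the direct sum of $L^2$ translates of $\range(\mathsf p)$, so its Chern number is $\pm L^2$. This is a contradiction.
\end{proof}

It remains to construct an $(s,t)$-localized Wannier system for $P_0$ or $P_1$ whenever \eqref{eq:adm} fails.

\subsection{Proof of Theorem~\ref{thm:sharp} when $s>d/2$}
Write $B=U|B|$, where $U$ is unitary from $\ell^2(\cI)$ onto $\range(P_0)$. We claim that
\begin{equation}\label{eq:dos}
\|1_{[0,\lambda]}(|B|)e_\alpha\|^2\le C\lambda^d\qquad(\lambda>0,\ \alpha\in\cI).
\end{equation}
We may assume $\lambda<1$. For $d=2$, the left side is the normalized area of $\{r\le\lambda\}$, which is $O(\lambda^2)$. For $d\ge3$ and $\alpha$ in the $L$th piece, expand in plane waves and eigenvectors of $\Delta$. By \eqref{eq:BB}, the left side is at most
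\[
CL^{-d}\,(1+\lambda L)^{d-2}\ \#\{k:r(k)\le\lambda\},
\]
where $k$ runs over the $L^2$ momenta. Since $\dist(k,k_*)\ge\pi/L$, the last set is empty unless $\lambda L\ge\kappa$, and then it has at most $C(\lambda L)^2$ elements. This proves \eqref{eq:dos}.

For $0<a<d/2$ define
\[
\phi_\alpha=U|B|^ae_\alpha,\qquad\theta_\alpha=U|B|^{-a}e_\alpha.
\]
By \eqref{eq:dos}, $e_\alpha$ lies in the domain of $|B|^{-a}$. The two families are biorthogonal. The first is complete in $\range(P_0)$, because $|B|^a$ is bounded and has dense range. Consider the local self-adjoint operator
\[
D=\begin{pmatrix}0&B^*\\B&0\end{pmatrix},\qquad\text{which satisfies}\qquad\sgn(D)|D|^{\pm a}\begin{pmatrix}e_\alpha\\0\end{pmatrix}=\begin{pmatrix}0\\U|B|^{\pm a}e_\alpha\end{pmatrix}.
\]
Lemma~\ref{lem:power} and \eqref{eq:dos} show that the system is $(s,t)$-localized whenever $s<d/2+a$ and $t<d/2-a$.

If $s+t<d$, we choose $a$ with $s-d/2<a<d/2-t$. If $t<d/2-1$, then $d\ge3$ and we choose $a=1$. In that case $\phi_\alpha=Be_\alpha$ is exponentially localized, so there is no restriction on $s$.\qed

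\subsection{Proof of Theorem~\ref{thm:sharp} when $s\le d/2$}
We use an idea of Bourgain \cite{Bou}: a fixed function can be distributed among the tails of many distant ones. Let $g_1,g_2,\dots$ be the nonzero columns of $P_0$, scaled so that $\|\la x\ra^{d/2}g_j\|=1$. Their span is dense in $\range(P_0)$.

The sum of $\la y\ra^{-d}$ over all sites diverges. For $d\ge3$ this is because the $L$th piece has at least $L^d$ sites, all with $|y|\le3L$. We can therefore partition the sites into sets $Y_1,Y_2,\dots$ with $\sum_{y\in Y_j}\la y\ra^{-d}=\infty$ for every $j$. Put
\[
\phi_y=h_y+\la y\ra^{-d/2}g_j,\qquad\theta_y=h_y,\qquad\mu_y=y\qquad(y\in Y_j).
\]
These families lie in $\range(P_1)$ and are biorthogonal. Since $\la x-y\ra\le2\la x\ra\la y\ra$, they satisfy the moment bounds for $s=d/2$ and every $t$.

Suppose that $f\in\range(P_1)$ is orthogonal to every $\phi_y$. Then $\la h_y,f\ra=-\la y\ra^{-d/2}\la g_j,f\ra$ for $y\in Y_j$. The left side is square summable in $y$, so $\la g_j,f\ra=0$ for all $j$. Hence $\la h_y,f\ra=0$ for all $y$, and $f=0$. The family is therefore complete.\qed

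\section{Unbounded dual functions in the plane}\label{sec:log}
Under the assumptions of Theorem~\ref{thm:log}, the family need not be a Riesz basis. However, Proposition~\ref{prop:lower} is still strong enough to determine the index.

\begin{proposition}\label{prop:index}
Under the assumptions of Theorem~\ref{thm:log}, $PuP$ is a Fredholm operator of index zero on $\range(P)$.
\end{proposition}
\begin{proof}
Fix $0<b<\min(1,s-1)$. For $L\ge1$ let $f_L(x)=\min\{1,\max\{0,2-|x|/L\}\}$. Each of the functions $f=u,\bar u,f_L$ satisfies
\[
|f(x)-f(y)|\le C\min\big(1,\la x-y\ra/\la y\ra\big)\le C\la x-y\ra^b\la y\ra^{-b},
\]
with $C$ independent of $L$. Apply Lemma~\ref{lem:bessel} with $\sigma=s-b$ and $g_\alpha=(f-f(\mu_\alpha))\phi_\alpha$. For finitely supported $c$ this gives
\begin{equation}\label{eq:comm}
\|fVc-Vf(\mu)c\|\le C\|\la\mu\ra^{-b}c\|.
\end{equation}
The sequence $f_L(\mu)c$ is supported where $|\mu_\alpha|\le2L$, and the maximum of $\|\theta_\alpha\|_{t,\alpha}^2$ over that set is $o(\log L)$. Proposition~\ref{prop:lower} and \eqref{eq:comm} therefore give
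\[
\|f_L(\mu)c\|\le CL^{b/4}\|Vf_L(\mu)c\|\le CL^{b/4}\big(\|Vc\|+\|\la\mu\ra^{-b}c\|\big).
\]
Multiplying by $L^{-b/2}$ and summing over $L=1,2,4,\dots$, we obtain
\[
\|\la\mu\ra^{-b/2}c\|\le C\big(\|Vc\|+\|\la\mu\ra^{-b}c\|\big).
\]
Only finitely many centers have $|\mu_\alpha|\le R$, and $|c_\alpha|\le\|\theta_\alpha\|\|Vc\|$. Hence
\[
\|\la\mu\ra^{-b}c\|\le R^{-b/2}\|\la\mu\ra^{-b/2}c\|+C_R\|Vc\|.
\]
Taking $R$ large, we conclude that $\|\la\mu\ra^{-b/2}c\|\le C\|Vc\|$.

The vectors $Vc$ are dense in $\range(P)$, and $\la\mu\ra^{-b/2}$ is compact on $\ell^2(\cI)$. So the map $Vc\mapsto\la\mu\ra^{-b}c$ extends to a compact operator on $\range(P)$. By \eqref{eq:comm}, the map $Vc\mapsto Vu(\mu)c$ then extends to a bounded operator on $\range(P)$ which differs from $PuP$ by a compact operator. The same construction with $\bar u$ gives a two-sided inverse of this extension. Thus $PuP$ is a compact perturbation of an invertible operator.
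\end{proof}

\subsection{Existence of the basis}
We transfer $P$ to the lattice in order to apply Theorem~\ref{thm:bols}. The kernel bound gives $\tr(\chi_nP\chi_n)=\|\chi_nP\|_{HS}^2\le C$. Let $\Pi_n$ be the spectral projector of $\chi_nP\chi_n$ for $(\epsilon,1]$, which has rank at most $C/\epsilon$, and let $\Pi=\sum_n\Pi_n$. Then
\[
\|(\chi_n-\Pi_n)P\chi_m\|\le\min\big(\sqrt\epsilon,Ce^{-\gamma|n-m|}\big).
\]
By Schur's test we can fix $\epsilon>0$ so that $\|(1-\Pi)P\|\le1/2$. The operator
\[
W=\Pi P\,(P\Pi P+1-P)^{-1/2}
\]
is then local by Lemma~\ref{lem:ct}, and $W^*W=P$. Thus $P'=WW^*$ is a local orthogonal projector on $\bigoplus_n\range(\Pi_n)$, which we regard as a subspace of $\ell^2(\Z^2)\otimes\C^N$.

Identify $\tilde u$ with $\sum_n\tilde u(n)\chi_n$. The operator $(u-\tilde u)P$ is compact, because each $\chi_nP$ is compact and $u-\tilde u$ tends to zero at infinity. The blocks $\chi_n[\tilde u,W]\chi_m$ have finite rank and norm at most $C\la n\ra^{-1}e^{-\gamma|n-m|}$, so $[\tilde u,W]$ is compact too. Hence $W^*\tilde uW-PuP$ is compact, and $P'\tilde uP'$ has index zero by Proposition~\ref{prop:index}. Theorem~\ref{thm:bols} provides an exponentially localized orthonormal basis of $\range(P')$. Its image under the local operator $W^*$ is the required basis of $\range(P)$.

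\subsection{The logarithm is optimal}
Identify $\R^2$ with $\C$. Let $P$ be the orthogonal projector onto the lowest Landau level, which consists of the square integrable functions $f(z)e^{-\pi|z|^2/2}$ with $f$ entire. Its kernel satisfies $|P(z,z')|=e^{-\pi|z-z'|^2/2}$, and $PuP$ has index $\pm1$ \cite{ASS}. By Lemma~\ref{lem:density} and Proposition~\ref{prop:index}, $P$ has no exponentially localized generalized Wannier basis.

Let $\Lambda=\Z+i\Z$. Perelomov \cite{Per} proved that the Gaussians $\phi_\lambda=P(\cdot,\lambda)$, $\lambda\in\Lambda\setminus\{0\}$, are complete in $\range(P)$. Let $\Sigma$ be the Weierstrass sigma function of $\Lambda$. The function $|\Sigma(z)|e^{-\pi|z|^2/2}$ is $\Lambda$-periodic and comparable to $\dist(z,\Lambda)$. Therefore
\[
\theta_\lambda(z)=\frac{\lambda}{z(z-\lambda)}\,\frac{\Sigma(z)e^{-\pi|z|^2/2}}{\Sigma'(\lambda)e^{-\pi|\lambda|^2/2}}
\]
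belongs to $\range(P)$, with
\[
\|\theta_\lambda\|^2\le C\int_{\R^2}\frac{|\lambda|^2}{\la x\ra^2\la x-\lambda\ra^2}\dd x\le C\log(2+|\lambda|).
\]
Finally, $\la\phi_{\lambda'},\theta_\lambda\ra=\theta_\lambda(\lambda')=\delta_{\lambda\lambda'}$. This completes the proof of Theorem~\ref{thm:log}.\qed

\appendix
\section{Technical Lemmas}\label{sec:app}
Both lemmas use the method of Combes and Thomas \cite{CT}, in the form \eqref{eq:tilt}.

\subsection{Inverse Square Roots}
\begin{lemma}\label{lem:ct}
If $A$ is local and self-adjoint with $A\ge\kappa>0$, then $A^{-1/2}$ is local.
\end{lemma}
\begin{proof}
Choose a contour in the right half-plane which surrounds the spectrum of $A$. For a small fixed $\gamma>0$, \eqref{eq:tilt} and a Neumann series give $\|e^{\gamma\rho}(z-A)^{-1}e^{-\gamma\rho}\|\le C$ on the contour, uniformly in $n_0$ and $R$. Cauchy's formula gives a bound of the same form for $A^{-1/2}$. Taking $R\ge|n-n_0|$ yields $\|\chi_nA^{-1/2}\chi_{n_0}\|\le Ce^{-\gamma|n-n_0|}$.
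\end{proof}

\subsection{Fractional Powers}
\begin{lemma}\label{lem:power}
Let $D$ be a local self-adjoint operator on a sequence space with center points $\mu$. Suppose that a coordinate vector $e_\alpha$ satisfies $\|1_{[-\lambda,\lambda]}(D)e_\alpha\|\le C_0\lambda^{d/2}$ for all $\lambda>0$. If $a\in\R$ and $0\le\sigma<d/2+a$, then
\[
\big\|\la\mu-\mu_\alpha\ra^\sigma\sgn(D)|D|^ae_\alpha\big\|\le C,
\]
where $C$ depends only on $D$, $C_0$, $d$, $a$ and $\sigma$.
\end{lemma}
\begin{proof}
Write $Z=\la\mu-\mu_\alpha\ra$, and choose $n_0$ in \eqref{eq:tilt} so that $\chi_{n_0}e_\alpha=e_\alpha$. Gr\"onwall's inequality gives $\|e^{\gamma\rho}e^{i\tau D}e_\alpha\|\le e^{C\gamma|\tau|}$ for real $\tau$. Take $\gamma=\gamma_0/\la\tau\ra$ and let $R\to\infty$. For every $N$ we obtain
\begin{equation}\label{eq:prop}
\|Z^Ne^{i\tau D}e_\alpha\|\le C_N\la\tau\ra^N.
\end{equation}
A dyadic partition of unity gives $\sgn(\xi)|\xi|^a=\sum_{\lambda\in2^{\Z}}\lambda^ag(\xi/\lambda)$ for $\xi\ne0$, where $g$ is smooth and supported in $1/2\le|\xi|\le2$. Only $\lambda\le2\|D\|$ contribute on the spectrum of $D$. For these $\lambda$, the hypothesis and Fourier inversion combined with \eqref{eq:prop} give, respectively,
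\[
\|g(D/\lambda)e_\alpha\|\le C\lambda^{d/2},\qquad\|Z^Ng(D/\lambda)e_\alpha\|\le C_N\lambda^{-N}.
\]
By H\"older's inequality, for $N>\sigma$,
\[
\lambda^a\|Z^\sigma g(D/\lambda)e_\alpha\|\le C_N\lambda^{a+\frac d2(1-\sigma/N)-\sigma}.
\]
The exponent is positive for large $N$, so the sum over dyadic $\lambda\le2\|D\|$ converges.
\end{proof}

\end{document}
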